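\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\pth}[4]{#1\text{--}#2\text{--}#3\text{--}#4}

\begin{document}

\title{Wheels and codes on five neurons: a proof without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruys de Perez, Matusevich, and Shiu proved that wheels prevent a neural code from being convex, and that a code on up to five neurons is convex exactly when it has neither a local obstruction nor a wheel frame. The proof of the second result rests on a computer enumeration and on more than twenty separate realizations. We prove both results directly, from the nerve theorem and six arrangements given by linear inequalities. Along the way, we extend their theorem on decomposable codes from six neurons to any number.
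\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{neural code} is a family of subsets of $[n]=\{1,\dots,n\}$, each recording a group of neurons that fire together. The code is \emph{convex} if it lists the regions cut out by $n$ convex open sets in a Euclidean space. The motivation comes from place cells~\cite{okeefe}, each of which fires when an animal is in a roughly convex part of its surroundings.

Convex codes have no local obstructions~\cite{no-go}. The converse holds on up to four neurons~\cite{what-makes} and fails on five~\cite{LSW}. Ruys de Perez, Matusevich, and Shiu~\cite{wheels} traced this failure to a configuration that they call a \emph{wheel}. They showed that wheels rule out convexity (Theorem~\ref{thm:wheel} below), and that local obstructions and combinatorial \emph{wheel frames} account for every non-convex code on up to five neurons (Theorem~\ref{thm:five}).

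The hard part of the five-neuron theorem is to realize all unobstructed codes. The existing proof begins with the classification on four neurons~\cite{what-makes} and a computer enumeration of the $157$ connected simplicial complexes on five vertices~\cite{LSW}. General results of Cruz \emph{et al.}~\cite{cruz} dispose of all but $22$ complexes, and Goldrup and Phillipson~\cite{GP} treat $21$ of these one at a time, nearly all by pictures. The last complex needs one more realization, for which the arXiv version of~\cite{wheels} refers to work in preparation. We know of no other proof.

Our proof uses none of these results. A short argument shows that the only intersections of maximal codewords that an unobstructed code can omit are single neurons whose link is a path on four vertices. It is then enough to realize the code near those neurons, because a gluing lemma (Lemma~\ref{lem:attach}) attaches all other maximal codewords at once. Apart from a M\"obius band, one planar arrangement handles every code that omits one such neuron, and there are just four ways to omit a second. Everything can be checked by hand.

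We also include short proofs of the non-convexity statements, which follow the ideas of~\cite{LSW,wheels}. Finally, one of our lemmas shows that a decomposable code is convex if and only if its two parts are (Theorem~\ref{thm:decomposable}). In~\cite{wheels} this is deduced from the five-neuron classification for $n\le 6$, and is left open for larger $n$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:wheels} treats wheels and states the five-neuron theorem. Section~\ref{sec:build} gives two constructions that work for every $n$, and applies the first to decomposable codes. We prove the five-neuron theorem in Section~\ref{sec:five} and close with a discussion in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{wheels}, a \emph{code on $n$ neurons} is a family $\code\subseteq 2^{[n]}$ that contains $\varnothing$. Its members are \emph{codewords}, and we abbreviate $\{1,2,3\}$ to $123$. The subsets of codewords form a simplicial complex $\Delta=\Delta(\code)$, whose facets are the maximal codewords. The \emph{link} of a face $\sigma$ consists of the sets $\omega$ disjoint from $\sigma$ with $\sigma\cup\omega\in\Delta$. A complex is a \emph{cone} if some vertex, called an \emph{apex}, lies in all of its facets.

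Let $\calU=\{U_i\}_{i=1}^n$ be open subsets of $\R^d$. Put $U_\sigma=\bigcap_{i\in\sigma}U_i$, with $U_\varnothing=\R^d$. The codeword \emph{occurring} at $p\in\R^d$ is
\[
\cw_\calU(p)=\{i\mid p\in U_i\},
\]
and the \emph{atom} of $\sigma$ is the set of points at which $\sigma$ occurs. We say that $\calU$ \emph{realizes} $\code$ if the codewords that occur are exactly those of $\code$. In that case $U_\sigma\ne\varnothing$ if and only if $\sigma\in\Delta$. A code is \emph{convex} if it has a realization by convex open sets.

\begin{definition}\label{def:local}
A \emph{local obstruction} of $\code$ is a pair of disjoint nonempty sets $\sigma\in\Delta$ and $\tau\subseteq[n]$ such that every codeword containing $\sigma$ meets $\tau$, and the link of $\sigma$ in the restriction of $\Delta$ to $\sigma\cup\tau$ is not contractible.
\end{definition}

\begin{proposition}[Giusti and Itskov~\cite{no-go}]\label{prop:local}
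Convex codes have no local obstructions.
\end{proposition}

\begin{proof}
The nerve theorem~\cite[Corollary 4G.3]{hatcher} says that the nerve of a finite family of convex open sets is homotopy equivalent to their union. In a convex realization, the link in Definition~\ref{def:local} is the nerve of the sets $U_\sigma\cap U_j$, $j\in\tau$. Their union is the nonempty convex set $U_\sigma$.
\end{proof}

\section{Wheels}\label{sec:wheels}

The geometric input is a form of~\cite[Lemma 3.2]{LSW}, which Jeffs generalized to sunflowers in~\cite{jeffs}. The version below is due to Liu~\cite[Lemma 4.2]{liu}. As in~\cite{LSW,liu}, we look at the point where a segment leaves the common intersection.

\begin{lemma}[Three convex sets]\label{lem:three}
Let $V_1,V_2,V_3$ be convex open sets with $V_1\cap V_2=V_2\cap V_3=K\neq\varnothing$. If $p\in V_2$ lies on a segment from $p_1\in V_1$ to $p_3\in V_3$, then $p\in K$.
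\end{lemma}

\begin{proof}
Choose $q\in K$, and let $r$ be the point of $[q,p]\cap\overline K$ nearest to $p$. Then $r\in V_2$. For small $\varepsilon>0$ and $j=1,3$, the point $r+\varepsilon(p_j-r)$ lies in the open set $V_2$. It also lies in $V_j$, because $r\in\overline{V_j}$ and $p_j$ is interior to the convex set $V_j$. So both points lie in $K$, and hence so does the point $r+\varepsilon(p-r)$ between them. The choice of $r$ now forces $r=p$, and therefore $p\in K$.
\end{proof}

\begin{definition}[{\cite[Definition 3.1]{wheels}}]
A \emph{wheel} of a realization $\calU$ is a tuple $(\sigma_1,\sigma_2,\sigma_3,\tau)$ of subsets of $[n]$ such that:
\begin{description}
\item[W(i)] any two of $U_{\sigma_1},U_{\sigma_2},U_{\sigma_3}$ intersect in the same nonempty set $K$;
\item[W(ii)] $K\cap U_\tau=\varnothing$;
\item[W(iii)] if $U_\tau$ and the three sets $U_{\sigma_j}\cap U_\tau$ are convex, then some segment from $U_{\sigma_1}\cap U_\tau$ to $U_{\sigma_3}\cap U_\tau$ meets $U_{\sigma_2}\cap U_\tau$.
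\end{description}
A \emph{wheel of a code} is a tuple that is a wheel of all of its realizations.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{wheels}}]\label{thm:wheel}
No convex realization has a wheel. In particular, no convex code has a wheel.
\end{theorem}

\begin{proof}
In a convex realization, W(iii) gives a point $p\in U_{\sigma_2}\cap U_\tau$ on a segment from $U_{\sigma_1}$ to $U_{\sigma_3}$. By W(i) and Lemma~\ref{lem:three}, $p\in K$. This contradicts W(ii).
\end{proof}

\begin{definition}[{\cite[Definition 4.14]{wheels}}]
A \emph{wheel frame} of $\code$ is a triple $(\sigma_1,\sigma_3,\tau)$ of faces of $\Delta$ such that:
\begin{description}
\item[F(i)] $\sigma_1\cup\sigma_3\in\Delta$, and whenever $\omega\subseteq\sigma_1\cup\sigma_3$ lies in neither $\sigma_1$ nor $\sigma_3$ and has $\omega\cup\tau\in\Delta$, every codeword containing $\sigma_1\cup\omega$ or $\sigma_3\cup\omega$ contains $\sigma_1\cup\sigma_3$;
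\item[F(ii)] $\sigma_1\cup\sigma_3\cup\tau\notin\Delta$;
\item[F(iii)] $\sigma_1\cup\tau$ and $\sigma_3\cup\tau$ belong to $\Delta$;
\item[F(iv)] $\sigma_1\cap\sigma_3=\varnothing$, and every codeword containing $\tau$ meets $\sigma_1\cup\sigma_3$.
\end{description}
\end{definition}

\begin{proposition}[{cf.\ \cite[Theorem 4.15]{wheels}}]\label{prop:frame}
No convex code has a wheel frame.
\end{proposition}

\begin{proof}
Suppose that $(\sigma_1,\sigma_3,\tau)$ is a wheel frame and that $\calU$ is a convex realization. By F(ii) and F(iii), $\sigma_1$ and $\sigma_3$ are nonempty, and there is a segment $L\subseteq U_\tau$ from $U_{\sigma_1\cup\tau}$ to $U_{\sigma_3\cup\tau}$. The open sets $\bigcup_{i\in\sigma_1}U_i$ and $\bigcup_{j\in\sigma_3}U_j$ both meet $L$, and they cover it by F(iv). So some $p\in L$ lies in $U_\omega$, where $\omega=\{i,j\}$ with $i\in\sigma_1$ and $j\in\sigma_3$. As $\sigma_1$ and $\sigma_3$ are disjoint, F(i) applies to $\omega$ and gives
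\[
U_{\sigma_1}\cap U_\omega=U_\omega\cap U_{\sigma_3}=U_{\sigma_1\cup\sigma_3}\neq\varnothing .
\]
By Lemma~\ref{lem:three}, $p\in U_{\sigma_1\cup\sigma_3}\cap U_\tau$. This contradicts F(ii).
\end{proof}

\begin{example}[The exceptional codes]\label{ex:exceptional}
Call a code \emph{exceptional} if, after relabeling, its maximal codewords are $123$, $134$, $145$, $2345$ and it contains none of $1$, $234$, $345$. The non-convex code of~\cite{LSW} is an instance. As observed in~\cite{wheels}, such a code has the wheel frame $(23,45,1)$. Indeed, F(ii)--F(iv) are immediate. In F(i) the only set to consider is $\omega=34$, and $2345$ is the only codeword containing $234$ or $345$.
\end{example}

We can now state the five-neuron theorem. The equivalence of (a) and (b) is \cite[Theorem 3.8]{wheels}. The proof is in Section~\ref{sec:five}.

\begin{theorem}\label{thm:five}
For a code $\code$ on up to five neurons, the following are equivalent:
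\begin{enumerate}
\item[(a)] $\code$ is convex;
\item[(b)] $\code$ has no local obstructions and no wheel frames;
\item[(c)] $\code$ has no local obstructions and is not exceptional.
\end{enumerate}
\end{theorem}

\section{Building realizations}\label{sec:build}

\subsection{Adding a codeword}
Our first construction is the monotonicity theorem of Cruz \emph{et al.}~\cite[Theorem 1.3]{cruz}. We use their idea of cutting off a cap in one extra dimension, and we record that the new atom has interior.

\begin{lemma}[Adding a codeword]\label{lem:add}
Let $\calD$ be the set of codewords occurring in a family $\calV$ of convex open sets in $\R^d$, and let $\sigma$ be a subset of a member of $\calD$. Then $\calD\cup\{\sigma,\varnothing\}$ has a convex realization in which the atom of $\sigma$ has nonempty interior.
\end{lemma}

\begin{proof}
Let $F\supseteq\sigma$ be maximal in $\calD$. The atom of $F$ is the open set $V_F$, so it contains an open ball, say with center $q$ and radius $r$. In $\R^d\times\R$, define the convex open sets
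\[
\Omega=\{(p,t)\mid t<r^2-|p-q|^2\},\qquad
U_i=\{(p,t)\in\Omega\mid p\in V_i,\text{ and } t<0\text{ if } i\notin\sigma\}.
\]
At a point of $\Omega$ with $t<0$ the codeword is $\cw_\calV(p)$, and every $p$ arises in this way. At a point of $\Omega$ with $t\ge0$, $p$ lies in the ball, so the codeword is $F\cap\sigma=\sigma$. These points form a set with nonempty interior. Outside $\Omega$ the codeword is $\varnothing$.
\end{proof}

Adding codewords one at a time gives the criterion that we use throughout Section~\ref{sec:five}.

\begin{corollary}\label{cor:enough}
A code $\code$ is convex if there is a family of convex open sets in which only codewords of $\code$ occur and every maximal codeword of $\code$ occurs.
\end{corollary}

\subsection{Attaching facets}
Cruz \emph{et al.}~\cite[Theorem 1.2]{cruz} realize the intersections of the facets by using one half-space for each facet. The next lemma is a relative version of their construction: it also preserves a prescribed part of a given arrangement.

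\begin{lemma}[Attaching facets]\label{lem:attach}
Let $\calV=\{V_i\}_{i=1}^n$ be convex open sets in $\R^d$, let $h\colon\R^d\to\R$ be convex, and let $\calF\subseteq2^{[n]}$. Then there is a family of convex open sets whose codewords are, apart from $\varnothing$, exactly the following:
\begin{enumerate}
\item[(1)] $\cw_\calV(p)$, where $h(p)<0$;
\item[(2)] $\cw_\calV(p)\cap G$, where $p\in\R^d$ and $G$ is an intersection of one or more members of $\calF$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\R^d\times\R^{\calF}$, define the convex open sets
\[
\Omega=\Big\{(p,t)\ \Big|\ h(p)<\sum_{F\in\calF}t_F\Big\},\qquad
U_i=\{(p,t)\in\Omega\mid p\in V_i,\text{ and } t_F<0\text{ whenever } i\notin F\}.
\]
The codeword at $(p,t)\in\Omega$ is the intersection of $\cw_\calV(p)$ with all $F$ for which $t_F\ge0$. If there is no such $F$, then $h(p)<0$. So only $\varnothing$ and the listed sets occur. To obtain (1), take all $t_F$ negative and close to $0$. To obtain (2), take $t_F$ large for the chosen members of $\calF$ and $t_F=-1$ for the others.
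\end{proof}

\subsection{Decomposable codes}
This subsection is not needed for Theorem~\ref{thm:five}. Write $\code|_\chi=\{c\cap\chi\mid c\in\code\}$. Following~\cite{wheels}, call $\code$ \emph{decomposable} if there are disjoint sets $\varphi,\psi\subsetneq[n]$, with $\varphi\ne\varnothing$ and $\psi\in\code$, such that $c\smallsetminus\varphi=\psi$ for every codeword $c$ that meets $\varphi$. The case $n\le6$ of the next result is \cite[Theorem 6.6]{wheels}.

\begin{theorem}\label{thm:decomposable}
A decomposable code $\code$ on any number of neurons is convex if and only if $\code|_\varphi$ and $\code|_{[n]\smallsetminus\varphi}$ are convex.
\end{theorem}

\begin{proof}
Deleting sets from a realization proves the forward implication. For the converse, Lemma~\ref{lem:add} gives a convex realization of $\code|_{[n]\smallsetminus\varphi}$ in which the atom of $\psi$ contains a ball. Take also a convex realization of $\code|_\varphi$. After multiplying by Euclidean factors, the two lie in the same space. Make the second one bounded by intersecting it with a large open ball. As in~\cite{wheels}, scale and translate it into the atom of $\psi$, leaving part of that atom uncovered. The codewords that occur are those of $\code|_{[n]\smallsetminus\varphi}$, together with the sets $c\cup\psi$ for $\varnothing\ne c\in\code|_\varphi$. These are exactly the codewords of $\code$.
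\end{proof}

\section{Codes on 5 neurons}\label{sec:five}

Throughout Sections~\ref{sec:missing}--\ref{sec:two}, $\code$ is a code on $n\le5$ neurons that has no local obstructions and is not exceptional. We show that $\code$ is convex.

\subsection{Missing vertices}\label{sec:missing}
Call a face \emph{missing} if it is an intersection of facets of $\Delta$ but is not a codeword. The next lemma is close to the tree criterion of~\cite[\S5]{LSW}. For $n\le4$, a direct argument of this kind appears in~\cite[Proposition 3.3]{liu}.

\begin{lemma}[Missing faces]\label{lem:missing}
A missing face is a single vertex whose link is a path on four vertices. In particular, it lies in exactly three triangles, and $n=5$.
\end{lemma}

\begin{proof}
Let $\sigma$ be missing, with link $L$. Then $\sigma\ne\varnothing$, so $L$ has at most four vertices. Every codeword containing $\sigma$ meets $[n]\smallsetminus\sigma$, and $(\sigma,[n]\smallsetminus\sigma)$ is not a local obstruction, so $L$ is contractible. As $\sigma$ is the intersection of the facets containing it, $L$ is not a cone.

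Suppose that $L$ contains a triangle $T$. Since $L$ is not a simplex, it is the union of $T$ and the cone from a fourth vertex over a subcomplex $K$ of the boundary of $T$. Contracting $T$ shows that $L$ is homotopy equivalent to the suspension of $K$. So $K$ is nonempty, connected, and not a cycle; that is, $K$ is a vertex, an edge, or a path with two edges. In each case $K$ has an apex, which is then an apex of $L$, a contradiction.

Thus $L$ is a tree on at most four vertices that is not a star. The only such tree is the path on four vertices.
\end{proof}

From now on we use freely that \emph{every intersection of facets is a codeword, unless it is a missing vertex}. Two situations can be settled at once.

If no vertex is missing, apply Lemma~\ref{lem:attach} with every $V_i=\R$, with $h=1$, and with $\calF$ the set of all facets. The resulting codewords are the intersections of facets, so $\code$ is convex by Corollary~\ref{cor:enough}.

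Next, suppose that $\Delta$ is the \emph{M\"obius band}, with facets
\begin{equation}\label{eq:mobius}
123,\quad 134,\quad 145,\quad 245,\quad 235.
\end{equation}
These are the consecutive triples in the cyclic order $1,4,5,2,3$. Let $u_1,u_4,u_5,u_2,u_3$ be the vertices, in order, of a regular pentagon centered at $0\in\R^2$, and put $U_i=\{p\mid\langle p,u_i\rangle>0\}$. The nonempty codewords that occur are the consecutive triples and the consecutive pairs. Each such pair is the intersection of two facets, so $\code$ is convex by Corollary~\ref{cor:enough}.

We may therefore assume that $\Delta$ is not the M\"obius band, and that the vertex $1$ is missing, with link $\pth2345$. The facets containing $1$ are then
\[
123,\quad 134,\quad 145.
\]
We remain free to relabel by the \emph{reflection} $(2\,5)(3\,4)$, which preserves both this list and~\eqref{eq:mobius}.

\subsection{A planar arrangement}\label{sec:planar}
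Consider the following convex open subsets of the $(x,y)$-plane:
\[
P_2=\{x<\min(1,y)\},\quad P_3=\{x<1\},\quad P_4=\{x>0\},\quad P_5=\{x>\max(0,2-y)\}.
\]
We have $P_2\subseteq P_3$ and $P_5\subseteq P_4$. Also $P_3\cap P_5\subseteq P_2$, since $y>2-x>1>x$ there. So the codewords that occur are as follows (see Figure~\ref{fig:plane}):
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 & x\le0 & 0<x<1 & x\ge1\\ \hline
\text{in the whole plane} & 23,\ 3 & 34,\ 234,\ 2345 & 4,\ 45\\
\text{where } y<0 & 23,\ 3 & 34 & 4,\ 45
\end{array}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (-2.6,-1.7) rectangle (4.2,0);
\draw[thick] (0,-1.7)--(0,2.8);
\draw[thick] (1,-1.7)--(1,2.8);
\draw[thick] (-1.7,-1.7)--(1,1);
\draw[thick] (0,2)--(3.7,-1.7);
\node at (-1.4,1) {\small $23$};
\node at (-0.5,-1.2) {\small $3$};
\node at (0.5,-0.8) {\small $34$};
\node at (0.4,1) {\small $234$};
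\node at (0.5,2.35) {\small $2345$};
\node at (1.8,-0.9) {\small $4$};
\node at (2.6,1) {\small $45$};
\end{tikzpicture}
\caption{The atoms of $P_2,P_3,P_4,P_5$. The half-plane $y<0$ is shaded.}\label{fig:plane}
\end{figure}

Let $\calF$ be the set of facets that contain no missing vertex. Each of them is a subset of $2345$. The next result attaches all of these facets at once.

\begin{proposition}[Completing a realization]\label{prop:complete}
Let $V_1,\dots,V_5$ be convex open sets in $\R^3$, with $V_i=P_i\times\R$ whenever $i$ is not missing, and let $h\colon\R^3\to\R$ be convex. Assume that:
\begin{enumerate}
\item[(i)] in the region $h<0$, only codewords of $\code$ occur, and every facet outside $\calF$ occurs;
\item[(ii)] $F\smallsetminus\{5\}\in\code$ for every $F\in\calF$ containing $245$.
\end{enumerate}
Then $\code$ is convex.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:attach}. The codewords of type (2) are the sets $e\cap G$, where $e$ appears in~\eqref{eq:table} and $G$ is an intersection of members of $\calF$. Taking $e=2345$ gives $G$ itself, so every member of $\calF$ occurs. By (i) and Corollary~\ref{cor:enough}, it remains to show that each $e\cap G$ is in $\code$.

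If $e=2345$, then $e\cap G=G$ is an intersection of facets. If $e$ is one of $23,3,34,4,45$, then $e\cup\{1\}$ is an intersection of facets, and hence so is $e\cap G=(e\cup\{1\})\cap G$. In both cases $e\cap G$ contains no missing vertex, so it is a codeword.

Finally, let $e=234$. If $G$ omits $5$, $2$, or $4$, then $e\cap G$ equals $G$, $34\cap G$, or $23\cap G$, respectively, and we are done. Otherwise $G\supseteq245$. At most one of $245$ and $2345$ is a facet, so $G\in\calF$, and $e\cap G=G\smallsetminus\{5\}$ is a codeword by (ii).
\end{proof}

\subsection{One missing vertex}\label{sec:one}
Suppose that $1$ is the only missing vertex. Take $V_1=\R^3$ and $h=y$. By~\eqref{eq:table}, the codewords in the region $h<0$ are $123,13,134,14,145$, so (i) holds. We claim that (ii) holds, possibly after applying the reflection.

If $2345$ is a facet, then $234$ or $345$ is a codeword, because $\code$ is not exceptional. After reflecting if necessary, $234\in\code$, which is (ii).

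If $2345$ is not a facet, suppose that (ii) fails both before and after the reflection. Then $245$ and $235$ are facets, while $24,35\notin\code$. Since $24=234\cap245$ and $35=345\cap235$, neither $234$ nor $345$ is a facet. The triangles of $\Delta$ are thus those in~\eqref{eq:mobius}. They contain all ten edges, so $\Delta$ is the M\"obius band, which we have excluded.

Hence $\code$ is convex by Proposition~\ref{prop:complete}.

\subsection{Two or more missing vertices}\label{sec:two}
Suppose that a second vertex is missing. By reflecting, we may assume that it is $4$ or $5$. The link of $4$ contains the path $3$--$1$--$5$. In the link of $5$, the only neighbor of $1$ is $4$. So Lemma~\ref{lem:missing} leaves four possibilities:
\[
\begin{array}{c|c|c|l}
\text{Case} & \text{second vertex} & \text{its link} & \text{facets containing it or }1\\ \hline
\text{A} & 4 & \pth2315 & 123,\ 134,\ 145,\ 234\\
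\text{B} & 5 & \pth1432 & 123,\ 134,\ 145,\ 235,\ 345\\
\text{C} & 4 & \pth3152 & 123,\ 134,\ 145,\ 245\\
\text{D} & 5 & \pth1423 & 123,\ 134,\ 145,\ 235,\ 245
\end{array}
\]

In Cases A and B, exchanging the two missing vertices is an automorphism of $\Delta$. No automorphism of a path on four vertices is a transposition, so no third vertex is missing. Moreover, condition (ii) of Proposition~\ref{prop:complete} is vacuous, as $245$ contains a missing vertex. In these two cases, therefore, we need only choose $h$ and the sets for the two missing vertices, and check (i).

\medskip\noindent\textbf{Case A.}
Take
\[
V_1=\{z<x\},\qquad V_4=\{-z<x\},\qquad h=\max(y,\,|z|-1).
\]
A point with $h<0$ lies in at most one of $V_1,V_4$ if $x\le0$, in at least one if $0<x<1$, and in both if $x\ge1$. By~\eqref{eq:table}, its codeword is in the corresponding list:
\[
123,\ 234,\ 23,\ 13,\ 34,\ 3;\qquad\quad 134,\ 13,\ 34;\qquad\quad 145,\ 14.
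\]
All of these are intersections of facets other than $1$ and $4$, so they lie in $\code$. The facets $123$ and $234$ occur at $(-\frac12,-\frac14,\mp\frac34)$, and $134$ and $145$ occur at $(\frac12,-1,0)$ and $(4,-1,0)$. So (i) holds.

\medskip\noindent\textbf{Case B.}
Take
\[
V_1=\{z<x-1\},\qquad V_5=\{-z<x-1\},\qquad h=y.
\]
On $V_1\cap V_5$ we have $x>1$, so the codeword there is $145$. By~\eqref{eq:table}, any other codeword in the region $h<0$ is one of $23,3,34,4$, together with at most one of $1$ and $5$. All of these are intersections of facets other than $1$ and $5$, so they lie in $\code$. The facet $145$ occurs at $(2,-1,0)$. The other four listed facets occur over the atoms of $23$ and $34$ when $|z|$ is large. So (i) holds.

\medskip
In the last two cases at most one facet is not listed in the table, and we apply Corollary~\ref{cor:enough} directly.

\medskip\noindent\textbf{Case C.}
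Any further facet lies in $235$. It is not $235$, as $\Delta$ is not the M\"obius band, so it can only be $35$. Let $\varepsilon=1$ if $35$ is a facet, and $\varepsilon=0$ otherwise. Each of $2,3,5$ lies in only two triangles and so is not missing. Thus $\code$ contains $13,14,45,2$, and also $3$ and $5$ if $\varepsilon=1$. In the plane, put $g=-x-y-\varepsilon$ and
\[
\begin{aligned}
U_1&=\{x>\max(0,g)\}, &\qquad U_3&=\{x>\max(2y,g)\}, &\qquad U_2&=\{g>0\},\\
U_4&=\{y>\max(0,g)\}, & U_5&=\{y>\max(2x,g)\}.
\end{aligned}
\]
Where $g>0$ we have $x+y<0$. The codeword is then $123$ if $x>g$, it is $245$ if $y>g$, and it is $2$ otherwise. Where $g\le0$, the codeword is
\begin{itemize}
\item $134$, $14$, or $145$, if $x,y>0$;
\item $13$ if $x>0\ge y$, and $45$ if $y>0\ge x$;
\item a subset of $35$ if $x,y\le0$. When $\varepsilon=0$ the only such point is the origin, with codeword $\varnothing$.
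\end{itemize}
So only codewords of $\code$ occur. The facets $123,245,134,145$ occur at $(3,-5)$, $(-5,3)$, $(3,1)$, $(1,3)$. If $\varepsilon=1$, then $35$ occurs at $(-\frac14,-\frac14)$.

\medskip\noindent\textbf{Case D.}
The listed facets are those in~\eqref{eq:mobius}, so there is exactly one more, namely $234$. Each of $2,3,4$ lies in four triangles and so is not missing. Thus $\code$ contains $13,14,25,45$ and every subset of $234$. In $\R^3$, put
\[
\begin{gathered}
U_2=\{x>0\},\qquad U_3=\{y>0\},\qquad U_4=\{z>0\},\\
U_1=\{2x+z<0<y+2z\},\qquad U_5=\{2y+z<0<x+2z\}.
\end{gathered}
\]
On $U_1$, $z>0$ forces $x<0$, and $z\le0$ forces $y>0$. So the codeword on $U_1\smallsetminus U_5$ is $14$, $134$, $13$, or $123$. Exchanging $x$ and $y$, the codeword on $U_5\smallsetminus U_1$ is $45$, $245$, $25$, or $235$. On $U_1\cap U_5$ we have $2x+z<0<2x+4z$, so $z>0$ and the codeword is $145$. Elsewhere it is a subset of $234$. So only codewords of $\code$ occur. The facets $234,145,134,123$ occur at $(1,1,1)$, $(-1,-1,1)$, $(-1,1,1)$, $(1,7,-3)$, and exchanging $x$ and $y$ gives $245$ and $235$.

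\medskip
In all four cases, then, $\code$ is convex.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Propositions~\ref{prop:local} and~\ref{prop:frame} give (a)$\Rightarrow$(b), and Example~\ref{ex:exceptional} gives (b)$\Rightarrow$(c). Sections~\ref{sec:missing}--\ref{sec:two} prove (c)$\Rightarrow$(a).
\end{proof}

\begin{remark}[Relation to earlier realizations]
The M\"obius band and the two complexes of Case C are those of the codes C15, C6, and C10 of~\cite{GP}. The realizations there also use boundary lines through a common point, and Rosen is credited with contributing to that of C10. Nesting $P_2\subseteq P_3$ and $P_5\subseteq P_4$ is a device from~\cite[Proposition 3.3]{LSW}, where both $234$ and $345$ are added to the non-convex code. Our arrangement needs only $234$: the sets $P_2,\dots,P_5$ and the half-plane $y<0$, cut off by a large open disk, realize the code for which~\cite{wheels} refers to work in preparation.
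\end{remark}

\section{Discussion}\label{sec:discussion}

The proof explains why there is only one exceptional complex on five vertices. A missing vertex forces a path of three facets. Once the code is realized along this path, the remaining facets can be attached by Lemma~\ref{lem:attach}, subject to condition (ii) of Proposition~\ref{prop:complete}. When $2345$ is a facet, that condition fails for both directions of the path precisely when $234$ and $345$ are absent, and then $(23,45,1)$ is a wheel frame.

We have not revisited the six-neuron computations of~\cite{wheels}. On six neurons, a missing face can be an edge, or a vertex with a more complicated link, so Lemma~\ref{lem:missing} no longer applies. Lemma~\ref{lem:attach} holds for every $n$, however, and it may help to realize some of the codes whose status is left unknown there.

\begin{thebibliography}{10}

\bibitem{cruz}
J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm, \emph{On open and closed convex codes}, Discrete Comput.\ Geom.\ 61 (2019), 247--270.

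\bibitem{what-makes}
C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar, Z.~Rosen, A.~Shiu, and N.~Youngs, \emph{What makes a neural code convex?}, SIAM J.\ Appl.\ Algebra Geom.\ 1 (2017), 222--238.

\bibitem{no-go}
C.~Giusti and V.~Itskov, \emph{A no-go theorem for one-layer feedforward networks}, Neural Comput.\ 26 (2014), 2527--2540.

\bibitem{GP}
S.~A.~Goldrup and K.~Phillipson, \emph{Classification of open and closed convex codes on five neurons}, Adv.\ Appl.\ Math.\ 112 (2020), 101948.

\bibitem{hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{jeffs}
R.~A.~Jeffs, \emph{Sunflowers of convex open sets}, Adv.\ Appl.\ Math.\ 111 (2019), 101935.

\bibitem{LSW}
C.~Lienkaemper, A.~Shiu, and Z.~Woodstock, \emph{Obstructions to convexity in neural codes}, Adv.\ Appl.\ Math.\ 85 (2017), 31--59.

\bibitem{liu}
W.~Liu, \emph{Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes}, preprint, arXiv:2612.03391 (2026).

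\bibitem{okeefe}
J.~O'Keefe and J.~Dostrovsky, \emph{The hippocampus as a spatial map. Preliminary evidence from unit activity in the freely-moving rat}, Brain Res.\ 34 (1971), 171--175.

\bibitem{wheels}
A.~Ruys de Perez, L.~F.~Matusevich, and A.~Shiu, \emph{Wheels: a new criterion for non-convexity of neural codes}, Adv.\ Appl.\ Math.\ 150 (2023), 102567. References here are to the arXiv version, arXiv:2108.04995.

\end{thebibliography}

\end{document}
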